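\documentclass[a4paper,11pt]{amsart}

\usepackage[top=2.5cm,bottom=2.7cm,outer=2.2cm,inner=2.2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Discrete-time bubbles without a change of measure]{Discrete-time bubbles and strict local martingales without a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herdegen and Kreher proved that a positive continuous local martingale tending to zero is strict if and only if each of its discretisations by price barriers and time limits loses mass at some drawdown. We give a short proof that rests on optional sampling and two pathwise inequalities, and involves no change of measure. The proof applies to every nonnegative continuous local martingale and allows the barriers to be fixed in advance. It also shows that the smallest loss of mass among the discretisations equals the martingale defect in continuous time.
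\end{abstract}

\subjclass[2020]{60G44, 60G42, 60G40, 91G99}
\keywords{Bubble, strict local martingale, drawdown, optional sampling}

\maketitle

In continuous time, an asset price bubble is commonly modelled by a discounted price $X=(X_t)_{t\geq0}$ that is a strict local martingale, i.e., a local martingale but not a martingale; see Loewenstein and Willard \cite{LW}, Cox and Hobson \cite{CH}, Jarrow, Protter and Shimbo \cite{JPS}, and the survey of Protter \cite{Protter}. For nonnegative $X$, strictness means that the \emph{martingale defect} $\E[X_0]-\lim_{t\to\infty}\E[X_t]$ is positive. In discrete time, the defect of a nonnegative local martingale is always zero, cf.~Jacod and Shiryaev \cite{JS}. Herdegen and Kreher \cite{HK} therefore proposed to call a discrete-time martingale a bubble if, for some $k$, its expected value at the $k$-th downward move is smaller than its initial expected value.

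The main result justifying this proposal is that the two notions are consistent. Choose time limits $a_n\uparrow\infty$ and price barriers $b_n\uparrow\infty$. Record the $n$-th price when $X$ reaches $b_n$ or at time $a_n$, whichever comes first. By \cite[Theorem 4.4]{HK},\footnote{Statement numbers refer to the arXiv version of \cite{HK}.} a positive continuous local martingale $X$ tending to zero is strict if and only if the recorded prices form a bubble for all choices of $(a_n)$ and $(b_n)$.

The proof in \cite{HK}, which is the only one we know of, moves to a canonical path space and uses a locally dominating measure under which $1/X$ is a martingale. This technique goes back to F\"ollmer \cite{Foellmer} and Delbaen and Schachermayer \cite{DS}; see also Pal and Protter \cite{PP} and Kardaras, Kreher and Nikeghbali \cite{KKN}. A limit characterisation of bubbles \cite[Theorem 1.4]{HK} then turns the problem into one about monotone runs of $1/X$. For a true martingale, infinite runs are excluded by an auxiliary result on the non-monotonicity of continuous local martingales \cite[Proposition A.1]{HK} and a Borel--Cantelli argument.

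The aim of this paper is to replace all of these steps by two observations about individual paths.
\begin{itemize}
\item[(I)] A price recorded at a barrier is a running maximum, so it cannot be a downward move. Hence the $k$-th downward move does not occur before time $a_k$.
\item[(II)] If the barriers lie above the whole path and the time grid is fine, every move is small. Hence waiting for $k$ downward moves costs little.
\end{itemize}
Optional sampling turns each observation into one direction of the theorem.

In Section \ref{sec:def}, we fix the setting and state the two textbook facts on which the proof is based. In Section \ref{sec:bounds}, we make (I) and (II) precise. In Section \ref{sec:char}, we read off the theorem, without assuming that $X$ is positive or tends to zero, and we treat the Markovian discretisation of \cite{HK} as well. The appendix, which is independent of the rest, contains a short derivation of the limit characterisation.

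\section{Definition of bubbles and of the discretised models}\label{sec:def}

In this section, we recall from \cite{HK} the notion of a bubble and the way in which a local martingale is discretised.

We use two results of Doob on a nonnegative supermartingale $X$, either continuous or in discrete time; see e.g.~\cite[Chapter 1, Theorem 3.15, Problem 3.16 and Theorem 3.22]{KS}. First, $X$ converges a.s.~to an integrable limit $X_\infty$. Second, for possibly infinite stopping times $\rho\leq\rho'$, the \emph{optional sampling theorem} gives $\E[X_{\rho'}\mid\cF_\rho]\leq X_\rho$, with equality if $X$ is a uniformly integrable martingale. In particular,
\begin{equation}\label{eq:OS}
\E[X_{\rho'}]\leq\E[X_\rho]\leq \E[X_0].
\end{equation}

\begin{definition}[{\cite[Definition 1.1]{HK}}]
The \emph{drawdowns} of a nonnegative martingale $S=(S_n)_{n\in\NN_0}$ are the stopping times
\[
\tau_k:=\inf\{n>\tau_{k-1}:\ S_n<S_{n-1}\},\quad k\in\NN,
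\]
where $\tau_0:=0$ and $\inf\emptyset:=\infty$. We say that $S$ is a \emph{bubble} if $\E[S_{\tau_k}]<\E[S_0]$ for some $k\in\NN$.
\end{definition}

From now on, $X=(X_t)_{t\geq0}$ is a nonnegative continuous local martingale with $\E[X_0]<\infty$ on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},\P)$. By Fatou's lemma, $X$ is a supermartingale. So $\E[X_t]$ is nonincreasing in $t$, and
\begin{equation}\label{eq:strict}
X\text{ is a strict local martingale}\quad\Longleftrightarrow\quad\lim_{t\to\infty}\E[X_t]<\E[X_0].
\end{equation}

\begin{definition}[{\cite[(4.1)]{HK}}]\label{def:discr}
A \emph{grid} is a nondecreasing sequence of positive real numbers tending to infinity. For grids $a=(a_n)_{n\in\NN}$ and $b=(b_n)_{n\in\NN}$, put $\sigma_0:=0$, $\sigma_\infty:=\infty$ and
\[
\sigma_n:=\inf\{t\geq0:\ X_t\geq b_n\}\wedge a_n,\quad n\in\NN.
\]
The \emph{discretisation} $S^{a,b}$ of $X$ is given by $S^{a,b}_n:=X_{\sigma_n}$, $n\in\NN_0$.
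\end{definition}

We write $S$ for $S^{a,b}$ when the grids are clear, and $\tau_k$ for its drawdowns. The stopped process $X^{\sigma_n}$ is dominated by $X_0\vee b_n$ and is thus a uniformly integrable martingale. Hence $S$ is a martingale for $(\cF_{\sigma_n})_{n\in\NN_0}$. Continuous paths are locally bounded, so $\sigma_n\uparrow\infty$ and $S_\infty=X_\infty$. On the clock of $X$, the $k$-th drawdown takes place at time
\begin{equation}\label{eq:rho}
\rho_k:=\sigma_{\tau_k},\quad\text{so that}\quad S_{\tau_k}=X_{\rho_k}.
\end{equation}
This is a stopping time, since $\{\tau_k=n\}\in\cF_{\sigma_n}$ and therefore
\[
\{\rho_k\leq t\}=\bigcup_{n\in\NN_0}\big(\{\tau_k=n\}\cap\{\sigma_n\leq t\}\big)\in\cF_t,\quad t\geq0.
\]

\section{Bounds for the loss of mass at a drawdown}\label{sec:bounds}

In this section, we compare $\E[S_{\tau_k}]$ with the expectation of $X$ at deterministic times. The first result says that every discretisation inherits the loss of mass of $X$.

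\begin{proposition}\label{prop:upper}
For all grids $a$ and $b$,
\[
\E\big[S^{a,b}_{\tau_k}\big]\leq\E[X_{a_k}],\quad k\in\NN.
\]
\end{proposition}

\begin{proof}
If $\sigma_n<a_n$, then $\sigma_n$ is the first time at which $X\geq b_n$, so $S_n=\max_{t\leq\sigma_n}X_t\geq S_{n-1}$. A drawdown at step $n$ therefore forces $\sigma_n=a_n$. Since $\tau_k\geq k$, we get $\rho_k=a_{\tau_k}\geq a_k$ if $\tau_k<\infty$, and $\rho_k=\infty$ otherwise. Now \eqref{eq:OS} gives $\E[X_{\rho_k}]\leq\E[X_{a_k}]$.
\end{proof}

The second result says that a sufficiently fine time grid causes no additional loss.

\begin{proposition}\label{prop:lower}
For every grid $b$, there is a strictly increasing grid $a$ such that
\[
\E\big[S^{a,b}_{\tau_k}\big]\geq\lim_{t\to\infty}\E[X_t],\quad k\in\NN.
\]
\end{proposition}

\begin{proof}
Almost every path of $X$ is continuous and has a finite limit, so it is bounded and uniformly continuous on $[0,\infty)$. For each $m\in\NN$, the events
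\[
G(m,N):=\Big\{\sup_{t\geq0}X_t<b_N\ \text{ and }\sup_{|t-s|\leq1/N}|X_t-X_s|\leq\frac1m\Big\}
\]
thus increase to an event of probability one as $N\to\infty$. Since $X_m$ is integrable, we can choose positive integers $N_1\leq N_2\leq\cdots$ such that $G_m:=G(m,N_m)$ satisfies
\begin{equation}\label{eq:bad}
\E\big[X_m\1_{G_m^c}\big]\leq\frac1m.
\end{equation}
Cut each interval $[m-1,m]$ into $N_m$ equal parts, and let $a_1<a_2<\cdots$ be the right endpoints of all these parts.

Fix $k,m\in\NN$. We claim that
\begin{equation}\label{eq:path}
X_{\rho_k\wedge m}\leq X_{\rho_k}+\frac km+X_m\1_{G_m^c}\quad\P\text{-a.s.}
\end{equation}
This is clear outside $G_m\cap\{\rho_k>m\}$, so consider a path in this event. Let $n:=N_1+\dots+N_m$, so that $a_n=m$. For $j\geq n$, the barrier $b_j\geq b_{N_m}$ is never reached, and $a_{j+1}-a_j\leq1/N_m$. Hence
\[
\sigma_j=a_j\quad\text{and}\quad S_{j+1}\geq S_j-\frac1m\quad\text{for all }j\geq n.
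\]
In particular, $\sigma_n=m<\rho_k$, whence $n<\tau_k$. At most $k$ of the steps from $n$ to $\tau_k$ go down, also when $\tau_k=\infty$. Therefore
\[
X_{\rho_k}=S_{\tau_k}\geq S_n-\frac km=X_m-\frac km,
\]
which proves \eqref{eq:path}. Combining \eqref{eq:OS}, \eqref{eq:path} and \eqref{eq:bad}, we obtain
\[
\E[X_m]\leq\E[X_{\rho_k\wedge m}]\leq\E[S_{\tau_k}]+\frac{k+1}m.
\]
It remains to let $m\to\infty$.
\end{proof}

\begin{remark}
(a) The idea of combining high barriers with a time grid that gets finer on successive unit intervals comes from \cite[Theorem 4.4 and Proposition A.1]{HK}. There, the grid has to produce infinitely many drawdowns under the new measure. Here it only has to make the drawdowns small, and it does not matter whether they occur. This is why we need no assumption on $X_\infty$.

(b) The event $G_m$ depends on the whole path of $X$. This is harmless, because it enters only the pathwise bound \eqref{eq:path} and the choice of the deterministic numbers $N_m$.
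\end{remark}

The following example shows that the bound of Proposition \ref{prop:lower} can fail for a coarse time grid.

\begin{example}\label{ex:coarse}
Let $X$ be a true martingale with $X_0=1$ and $X_\infty=0$, such as a driftless geometric Brownian motion, and let $b$ be any grid. By bounded convergence, there is a grid $a$ with $\E[X_{a_n}\wedge b_n]\leq3^{-n}$ for all $n$. On $\{\tau_1=n\}$ we have $\sigma_n=a_n$ and hence $S_{\tau_1}=X_{a_n}\leq b_n$, while $S_{\tau_1}=0$ on $\{\tau_1=\infty\}$. So $\E[S_{\tau_1}]\leq\sum_{n\geq1}3^{-n}=\frac12$, and $S^{a,b}$ is a bubble.
\end{example}

\section{Characterisation of strict local martingales by discrete-time bubbles}\label{sec:char}

In this final section, we combine the two bounds. For positive $X$ with $X_\infty=0$, the equivalence of (a) and (b) below is \cite[Theorem 4.4]{HK}. The implication from (a) to (b) also contains \cite[Proposition 4.1]{HK}.

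\begin{theorem}\label{thm:main}
Let $X$ be a nonnegative continuous local martingale with $\E[X_0]<\infty$. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is a strict local martingale.
\item $S^{a,b}$ is a bubble for all grids $a$ and $b$.
\item There is a grid $b$ such that $S^{a,b}$ is a bubble for all strictly increasing grids $a$.
\end{enumerate}
Moreover, for every grid $b$,
\begin{equation}\label{eq:defect}
\min_{a}\,\lim_{k\to\infty}\E\big[S^{a,b}_0-S^{a,b}_{\tau_k}\big]=\E[X_0]-\lim_{t\to\infty}\E[X_t],
\end{equation}
where the minimum is taken over all grids $a$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). By Proposition \ref{prop:upper} and \eqref{eq:strict}, $\E[S_{\tau_k}]\leq\E[X_{a_k}]<\E[X_0]=\E[S_0]$ for large $k$.

(b) $\Rightarrow$ (c). This is trivial.

(c) $\Rightarrow$ (a). Take $a$ from Proposition \ref{prop:lower}. Since $S^{a,b}$ is a bubble, there is $k$ with $\lim_{t\to\infty}\E[X_t]\leq\E[S_{\tau_k}]<\E[X_0]$. So $X$ is strict by \eqref{eq:strict}.

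Finally, the limit over $k$ in \eqref{eq:defect} exists because $\E[X_{\rho_k}]$ is nonincreasing in $k$. It is at least the right-hand side for every $a$ by Proposition \ref{prop:upper}, and at most the right-hand side for some $a$ by Proposition \ref{prop:lower}.
\end{proof}

By Example \ref{ex:coarse}, a single pair of grids for which $S^{a,b}$ is a bubble does not suffice for strictness.

We close with the second discretisation of \cite{HK}, which is designed to preserve the Markov property. Observation (I) yields \cite[Proposition 4.2]{HK} for continuous paths, whether or not $X$ is Markov.

\begin{proposition}
Suppose that $X$ is positive, and let $\alpha,\beta>0$. In Definition \ref{def:discr}, use instead the stopping times
\[
\sigma_n:=\inf\{t\geq\sigma_{n-1}:\ X_t\geq(1+\beta)X_{\sigma_{n-1}}\}\wedge(\sigma_{n-1}+\alpha),\quad n\in\NN.
\]
Then $S_n:=X_{\sigma_n}$ defines a martingale with $\E[S_{\tau_k}]\leq\E[X_{k\alpha}]$ for all $k\in\NN$. In particular, $S$ is a bubble if $X$ is a strict local martingale.
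\end{proposition}

\begin{proof}
Since $X^{\sigma_n}\leq(1+\beta)^nX_0$, the process $S$ is a martingale. Each step either takes time $\alpha$ or multiplies the price by $1+\beta$. If $(\sigma_n)$ were bounded, all but finitely many steps would be of the second kind, and $X$ would be unbounded on a compact interval. So $\sigma_n\uparrow\infty$, and \eqref{eq:rho} again defines a stopping time $\rho_k$ with $S_{\tau_k}=X_{\rho_k}$. Every downward step takes time $\alpha$, whence $\rho_k\geq k\alpha$. The claims follow from \eqref{eq:OS} and \eqref{eq:strict}.
\end{proof}

\appendix
\section{The limit characterisation of bubbles}

The characterisation \cite[Theorem 1.4]{HK} was not needed above. For completeness, we note that comparing a stopping time with its truncation, as in \eqref{eq:path}, also replaces the telescoping calculation in its proof. The second paragraph of the proof below is the argument of \cite{HK}.

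\begin{proposition}
Let $S$ be a nonnegative discrete-time martingale for a filtration $(\cF_k)_{k\in\NN_0}$. For $k\in\NN_0$, put $\tilde\tau_k:=\inf\{n>k:\ S_n<S_{n-1}\}$ and $d_k:=\E[S_k]-\E[S_{\tilde\tau_k}]\geq0$. Then
\[
d_k=\lim_{n\to\infty}\E\big[(S_n-S_\infty)\1_{\{S_k\leq\dots\leq S_n\}}\big],
\]
and $S$ is a bubble if and only if $d_k>0$ for some $k$.
\end{proposition}

\begin{proof}
Write $\tau:=\tilde\tau_k$ and let $n\geq k$. From $\E[S_k]=\E[S_{\tau\wedge n}]$ we get $d_k=\E[(S_n-S_\tau)\1_{\{\tau>n\}}]$. Replacing $S_\tau$ by $S_\infty$ changes this expectation by at most $\E[|S_\tau-S_\infty|\1_{\{n<\tau<\infty\}}]$, which tends to zero. As $\{\tau>n\}=\{S_k\leq\dots\leq S_n\}$, the formula follows.

If $d_k>0$, then $S$ is a bubble because $\tilde\tau_k\leq\tau_{k+1}$. If all $d_k$ vanish, the inequalities $\E[S_{\tilde\tau_k}\mid\cF_k]\leq S_k$ are equalities. Since $\tau_{\ell+1}=\tilde\tau_k$ on $\{\tau_\ell=k\}$ and $\tau_{\ell+1}=\infty$ on $\{\tau_\ell=\infty\}$, summing over the values of $\tau_\ell$ gives $\E[S_{\tau_{\ell+1}}]=\E[S_{\tau_\ell}]$ for all $\ell\in\NN_0$. So $S$ is not a bubble.
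\end{proof}

\end{document}
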